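\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Rotated Polyhedra]{Rotated Polyhedra with Logarithmic Lattice Point Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the points of a lattice in the dilate by $t$ of a polyhedron in $\R^d$, $d\ge 3$. Skriganov proved that the error is $O((\log t)^{d-1+\epsilon})$ for almost every rotation of the polyhedron. Combining a spectral gap on the space of lattices, a two-parameter martingale inequality, and a recursion over scales, we show that every polyhedron has rotations for which the error is $O((\log t)^{d-1})$, uniformly over all translates. These rotations form a set of full Hausdorff dimension.
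\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lattice Points in Polyhedra}\

Hardy and Littlewood \cite{HL} and Ostrowski \cite{Ost} counted integer points in the dilates of a right triangle with legs on the axes. When the hypotenuse has badly approximable slope, the count differs from the area by $O(\log t)$. In dimension $d$, Skriganov \cite{Skr94} obtained the error $O((\log t)^{d-1})$ for an aligned box and an \emph{admissible} lattice, that is, one on whose nonzero vectors the product of the coordinates is bounded away from zero. He later treated arbitrary polyhedra and lattices \cite{Skr98}, and proved that the error is $O((\log t)^{d-1+\epsilon})$ for almost every rotation. This leaves the question of whether a general polyhedron has even one position in which the $\epsilon$ can be removed.

We answer this question affirmatively. For $d\ge3$ we are not aware of any simplex for which the bound was known, and neither of the two earlier routes leads to it. The first would require an admissible lattice at every vertex, and by Einsiedler, Katok and Lindenstrauss \cite{EKL} such lattices have dimension zero transverse to the diagonal group. The second concerns typical parameters. In the parallel problem for Kronecker sequences, Beck \cite{Beck} showed that a typical parameter really does lose an iterated logarithm.

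\subsection{The Main Theorem}\

By a \emph{polyhedron} we mean a finite union of $d$-dimensional simplices in $\R^d$ with disjoint interiors. For a lattice $\Gamma\subset\R^d$, put
$$
\mathcal R(P,\Gamma)=\sup_{x\in\R^d}\left|\#\big((P+x)\cap\Gamma\big)-\frac{\vol P}{\vol(\R^d/\Gamma)}\right|.
$$

\begin{theorem}\label{main}
Let $d\ge3$, let $P\subset\R^d$ be a polyhedron, and let $\Gamma$ be a lattice. The set of $k\in SO(d)$ for which
$$
\mathcal R(t\,kP,\Gamma)\ll_{k,P,\Gamma}(\log t)^{d-1},\qquad t\ge2,
$$
has full Hausdorff dimension in every nonempty open subset of $SO(d)$.
\end{theorem}

Thus every polyhedron can be made to satisfy the bound known for boxes and admissible lattices. We prove no lower bounds here.

\subsection{Strategy of the Proof}\

\subsubsection{Small Denominators}\

Write $L$ for the size of $\log t$. Poisson summation attaches a lattice $\Lambda$ to each vertex of each simplex of $P$, and leads to sums of the shape
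\begin{equation}\label{model}
\sum_{h\in\Lambda}\frac{\chi(h)}{h_1\cdots h_d},\qquad 2^{-L}\le|h_a|\le2^L.
\end{equation}
The character $\chi$ depends on the dilation and the translation, so we need a bound for all $\chi$. Say that $h$ has level $y$ if $|h_1\cdots h_d|\asymp2^{-y}$. One expects $2^{-y}L^{d-1}$ vectors of level $y$.

\subsubsection{A First Attempt via the Triangle Inequality}\

A Cantor set construction can remove all vectors with $2^y$ much larger than $L^{d-2}$. Constructions of this type in multiplicative approximation are due to Badziahin \cite{Bad} and to Fregoli and Kleinbock \cite{FK}; see also Peres and Schlag \cite{PS}. However, about $\log L$ levels remain, and the absolute values at each of them add up to $L^{d-1}$. We therefore need cancellation. A union bound over $\chi$ does not supply enough. There are $e^{O(L)}$ essentially different characters, and the lattice carries only $O(L)$ bits of randomness.

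\subsubsection{Beyond the Triangle Inequality}\

We localize the character. Lower levels have more vectors, and show cancellation in smaller ranges of scales. We arrange such ranges in a binary tree, moving to a lower level at each generation. The two children of a node depend on independent parts of $\chi$, while the node itself depends on digits of $\Lambda$ that no descendant sees. Hence the exponential moment in $\chi$ of the whole tree is at most a product of local factors, and each factor can be estimated for one \emph{fixed} character (Sections~\ref{trees} and~\ref{node}). The geometry used here, that the weights of the diagonal group on $\R^d$ are not proportional to its roots, is the one behind the product structure of Einsiedler and Katok \cite{EK}.

Finally, the local estimates must hold on the Cantor set, which has measure zero. This is where the spectral gap enters (Sections~\ref{gap} and~\ref{choose}).

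\section{Polyhedra and Small Denominators}

Throughout, $d\ge3$, $G=SL_d(\R)$, $K=SO(d)$, and $\mu$ is the invariant probability measure on the space $\X$ of unimodular lattices. We write $e(x)=e^{2\pi ix}$, and from now on $\log$ is to base $2$.

\subsection{Sites and Boxes}\

A \emph{site} is a point $u\in\Z^d$. Its \emph{level} and \emph{spread} are
$$
y(u)=-(u_1+\dots+u_d),\qquad \spr(u)=\max_a u_a-\min_a u_a .
$$
For $\Lambda\in\X$, $R\ge1$ and a finite set $Z$ of sites, let
$$
N_R(Z)=\sum_{u\in Z}\#\{h\in\Lambda\setminus\{0\}:|h_a|\le R2^{u_a}\text{ for all }a\},\qquad N=N_{200}.
$$
Only finitely many values of $R$ will be used, all bounded in terms of $d$.

\begin{lemma}\label{counts}
\begin{enumerate}
\item If $y(u)=0$, then every translate of the box $\{|x_a|\le2^{-u_a}\}$ contains $O(1+N(u))$ points of the dual lattice $\Lambda^*$.
\item If $u'\ge u$ coordinatewise, then $N(u')\ll2^{y(u)-y(u')}(1+N(u))$.
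\item If all sites of $Z$ have level $y$, then the mean and the variance of $N_R(Z)$ under $\mu$ are $O(2^{-y}|Z|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), majorize the box by a nonnegative Schwartz function whose Fourier transform is supported in $\{|h_a|\le2^{u_a}\}$, and apply Poisson summation. For (2), cover the box of $u'$ by translates of half the box of $u$. For (3), let $f$ be the sum of the indicator functions of the boxes. The boxes of $u$ and $u'$ meet in volume $O(2^{-y-\|u-u'\|_1/2})$, so $\int f^2\ll\int f\ll2^{-y}|Z|$. The mean is $\int f$ by Siegel's formula. By Rogers' formula \cite{Rog}, the variance is the sum of $\int f(px)f(qx)\,dx$ over coprime $p\ne0$, $q>0$. This is at most $\sum|pq|^{-d/2}\int f^2$.
\end{proof}

\subsection{Regular Lattices}\

Fix an even smooth function $\phi$, equal to $1$ on $[-1,1]$, supported in $[-2,2]$, and with $\int\phi=0$. Put $\psi(z)=(\phi(z)-\phi(2z))/z$. Then $\psi$ is supported in $\frac12\le|z|\le2$ and $\int\psi=\int z\psi=0$. So
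\begin{equation}\label{Psi}
\psi=\Psi''\quad\text{with $\Psi$ smooth and supported in }[-2,2].
\end{equation}
For a character $\chi$ of $\Lambda$ and an integer $\ell\ge1$, define
$$
S_u(\chi)=\sum_{h\in\Lambda}\chi(h)\prod_{a=1}^d\psi(2^{-u_a}h_a),\qquad
\Omega_\ell=\{u:-\ell<u_a\le(d+1)\ell\text{ for all }a\}.
$$
Let $\partial_\ell$ be the set of sites with $\min u_a=-\ell$ and $\max u_a\le(d+1)\ell$. We call $\Lambda$ \emph{regular} if the three quantities
\begin{equation}\label{regular}
\sum_{\substack{y(u)=0\\ \spr(u)\le\ell}}N(u),\qquad
\sum_{\substack{u\in\partial_\ell\\ y(u)>0}}2^{y(u)}N(u),\qquad
\sup_\chi\Bigg|\sum_{\substack{u\in\Omega_\ell\\ y(u)>0}}2^{y(u)}S_u(\chi)\Bigg|
\end{equation}
are $O_\Lambda(\ell^{d-1})$.

\begin{proposition}\label{reduce}
Given $P$ and $\Gamma$, there are a finite set $\mathcal F\subset G$ and $\Lambda_0\in\X$ with the following property. If $k\in K$ and $Ek\Lambda_0$ is regular for every $E\in\mathcal F$, then $\mathcal R(t\,k^{-1}P,\Gamma)\ll(\log t)^{d-1}$.
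\end{proposition}

\begin{proof}
We count points of $k\Gamma$ in translates of $tP$. It suffices to treat one simplex $\Delta$, with or without its boundary. After scaling and translating, $\Gamma$ is unimodular, $d!\vol\Delta=1$, and $0$ is interior to $\Delta$. Put $\Lambda_0=\Gamma^*$.

Let $2^\ell\le t<2^{\ell+1}$ and $\eta=2^{-d\ell}$. Take a smooth probability density $\rho$ supported in the interior of $\Delta\cap(-\Delta)$. The indicator function of $t\Delta$ lies between the convolutions of $\one_{(t\pm\eta)\Delta}$ with $\eta^{-d}\rho(\cdot/\eta)$, and the volumes differ by $O(1)$. By Poisson summation we must bound
\begin{equation}\label{poisson}
\sum_{\xi\in k\Lambda_0\setminus\{0\}}\widehat{\one_{t'\Delta}}(\xi)\,\hat\rho(\eta\xi)\,e(\xi\cdot x),\qquad t'=t\pm\eta .
\end{equation}

Let $p_0,\dots,p_d$ be the vertices and $z_i=\xi\cdot p_i$. The Hermite--Genocchi formula for divided differences gives
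$$
\widehat{\one_{t'\Delta}}(\xi)=c_d\oint\frac{e(-t'z)\,dz}{(z-z_0)\cdots(z-z_d)} .
$$
Take as contour the boundary of the union of the discs of radius $2^{-\ell}$ about the $z_i$, and consider the part lying on the $i$-th circle. Put $h=(z_i-z_l)_{l\ne i}$. With a suitable ordering, $h=E\xi$ for a fixed $E\in G$. These matrices make up $\mathcal F$. The part in question is $O(\prod_a\max(2^{-\ell},|h_a|)^{-1})$. If all $|h_a|>2^{1-\ell}$, it is a full circle and equals a constant times $e(-t'z_i)/(h_1\cdots h_d)$. On the other hand,
$$
\sum_{u\in\Omega_\ell}2^{y(u)}\prod_a\psi(2^{-u_a}h_a)=\prod_a\frac{\phi(2^{-(d+1)\ell}h_a)-\phi(2^\ell h_a)}{h_a}
$$
obeys the same bound, and equals $1/(h_1\cdots h_d)$ when $2^{1-\ell}<|h_a|\le2^{(d+1)\ell}$ for all $a$. The vectors with some $|h_a|>2^{(d+1)\ell}$ contribute $O(1)$, by the decay of $\hat\rho$. Since $\hat\rho(\eta\xi)$ is an average of characters, \eqref{poisson} is bounded by a constant times the sum over $\Lambda=Ek\Lambda_0$ of
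$$
1+\sum_{u\in\partial_\ell}2^{y(u)}N(u)+\sup_\chi\Big|\sum_{u\in\Omega_\ell}2^{y(u)}S_u(\chi)\Big| .
$$

It remains to treat the sites with $y(u)\le0$. If $u\in\partial_\ell$, lower a coordinate equal to $-\ell$ until a site $u^0$ of level $0$ is reached. Then $2^{y(u)}N(u)\ll1+N(u^0)$ by Lemma~\ref{counts}(2). The map $u\mapsto u^0$ is at most $d$-to-one and $\spr(u^0)\ll\ell$, so these sites contribute $O(\ell^{d-1})$.

For $u\in\Omega_\ell$, obtain $u^0$ by lowering the first coordinate. If $\chi(h)=e(h\cdot x)$, then
$$
2^{y(u)}S_u(\chi)=\sum_{z\in\Lambda^*-x}\prod_a\hat\psi(2^{u_a}z_a).
$$
As $\hat\psi(z)\ll\min(|z|,|z|^{-2})$, the sites with a given $u^0$ contribute
$$
\ll\sum_{z\in\Lambda^*-x}\prod_a(1+2^{u^0_a}|z_a|)^{-2}\ll1+N(u^0),
$$
by Lemma~\ref{counts}(1). The total is again $O(\ell^{d-1})$.
\end{proof}

\section{Avoiding Obstacles via a Spectral Gap}\label{gap}

A \emph{root} is a pair $(a,b)$ of distinct indices. It determines a copy of $SL_2(\R)$ acting on $(h_a,h_b)$, in which we set
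$$
U_T=\left\{\begin{pmatrix}1&0\\ s&1\end{pmatrix}:|s|\le2^{-T}\right\},\qquad
V_T=\left\{\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}2^{r}&0\\0&2^{-r}\end{pmatrix}:|s|\le2^T,\ |r|\le1\right\}.
$$
Let $\mathsf U_Tf(\Lambda)$ and $\mathsf V_Tf(\Lambda)$ be the averages of $f(g\Lambda)$ over these sets, with uniformly distributed parameters. Note that $U_T$ and $V_T$ distort the box of a site with $u_a-u_b=T$ by a bounded factor. All subsets of $\X$ formed below are analytic, and so measurable.

We use two classical facts. Since $d\ge3$, the representation of this $SL_2(\R)$ on the mean zero functions $L^2_0(\X)$ is tempered \cite[Chapter V]{HT}. By the Kunze--Stein inequality \cite{KS}, a function $\beta$ on $SL_2(\R)$ acts on a tempered representation with norm $O(\|\beta\|_{3/2})$.

\begin{lemma}\label{mix}
For $T\le T'$ there is an operator $\mathsf A_{T,T'}$, given by averaging over a subset of $SL_2(\R)$, whose norm on $L_0^2(\X)$ is $O(2^{-(T'-T)/3})$ and such that
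$$
\mathsf U_T\mathsf V_{T'}f(\Lambda)\le C\,\mathsf A_{T,T'}f(g\Lambda)\qquad\text{for all }f\ge0,\ g\in V_T .
$$
\end{lemma}

\begin{proof}
Conjugating, we may assume $T=0$. Average with respect to Haar measure over $V_{T'}U_0V_0^{-1}$. This set is covered by $O(2^{T'})$ left translates of a bounded set. It contains $V_{T'}U_0g^{-1}$, which has measure $\asymp2^{T'}$, and on which Haar measure is comparable to Lebesgue measure in the three parameters. Both claims follow.
\end{proof}

\subsection{Separated Events}\

The next lemma is a form of the expander walk estimate of \cite{AKS}. Given a root and a \emph{window} $[T',T]$, we say that $\cE\subset\X$ has \emph{size} at most $p$ if $\mu(V_{T'}U_{T-1}\cE)\le p$.

\begin{lemma}\label{product}
Suppose $\cE_1,\dots,\cE_r$ have size at most $p\le\frac12$, for a common root and windows $[T_i',T_i]$ with $T'_{i+1}\ge T_i+3\log(1/p)$. Then $\mu(\bigcap\cE_i)\le(Cp)^r$.
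\end{lemma}

\begin{proof}
Let $\cE_i^+=U_{T_i-1}\cE_i$ and $\cE_i^\sharp=V_{T_i'}\cE_i^+$. Starting from $f_r=\one_{\cE_r^+}$ and $f_r^\sharp=\one_{\cE_r^\sharp}$, define
$$
f_i=\one_{\cE_i^+}\,\mathsf U_{T_i}f_{i+1},\qquad
f_i^\sharp=C\,\one_{\cE_i^\sharp}\,\mathsf A_{T_i,T'_{i+1}}f_{i+1}^\sharp .
$$
Choose $\Lambda_1$ with law $\mu$, and obtain $\Lambda_{i+1}$ from $\Lambda_i$ by a random element of $U_{T_i}$. Then $\int f_1$ is the probability that $\Lambda_i\in\cE_i^+$ for all $i$. As $\Lambda_r$ has law $\mu$ and $\Lambda_i\in U_{T_i-1}\Lambda_r$, we get $\mu(\bigcap\cE_i)\le\int f_1$.

By Lemma~\ref{mix} and downward induction, $f_i(\Lambda)\le f_i^\sharp(g\Lambda)$ for all $g\in V_{T_i'}$. Separating the mean of $f_{i+1}^\sharp$, which is at most $\sqrt p\,\|f^\sharp_{i+1}\|_2$, gives $\|f_i^\sharp\|_2\ll p\|f_{i+1}^\sharp\|_2$. Hence $\int f_1\le\sqrt p\,\|f_1^\sharp\|_2\le(Cp)^r$.
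\end{proof}

\begin{corollary}\label{chernoff}
Let $p$ be small and $M\ge p^{-1/2}$. Consider at most $M$ events of size at most $p$, for a common root and windows $[T,T]$ with distinct integers $T$. Outside a set of measure $e^{-M\sqrt p}$, at most $Mp^{1/3}$ of them occur.
\end{corollary}

\begin{proof}
Otherwise we can select $r=\lceil M\sqrt p\rceil$ events that occur and are separated as in Lemma~\ref{product}. This has probability at most $\binom Mr(Cp)^r\le e^{-r}$.
\end{proof}

\subsection{A Cantor Set of Rotations}\

Fix a right-invariant Riemannian metric on $G$ and a bi-invariant one on $K$, and write $G(\rho)$, $K(\rho)$ for the balls about the identity. An \emph{order} is a permutation $\pi$ of the indices, and its \emph{top root} is $(\pi(1),\pi(d))$. Let $B_\pi\subset G$ be the group of matrices with positive diagonal that are upper triangular in this order, and let $B_\pi(\rho)=B_\pi\cap G(\rho)$.

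An \emph{obstacle} consists of an order $\pi$, a window $[T',T]$ with integer endpoints, and a set $\cE\subset\X$. We say that it \emph{starts} at $T'$. Using the top root, we define its \emph{hull} and its \emph{weight} to be
$$
\cE^\sharp=V_{T'}B_\pi(1)G(2^{-T})\cE\qquad\text{and}\qquad 2^{T-T'}\mu(\cE^\sharp)^{1/2}.
$$

\begin{proposition}\label{avoid}
Let $\mathcal F\subset G$ be finite, $\Lambda_0\in\X$, $\mathcal O\subset K$ open and nonempty, and $\delta>0$. There are $\epsilon>0$ and $\tau_0$ with the following property. Suppose countably many obstacles are given, none starting before $\tau_0$, and those starting at any one time have total weight at most $\epsilon$. Then the set of $k\in\mathcal O$ for which no $Ek\Lambda_0$, $E\in\mathcal F$, lies in an obstacle has dimension at least $\dim K-\delta$.
\end{proposition}

\begin{proof}
We build a function which contracts on average, in the manner of \cite{EMM}. Let $m$ be a large integer. Constants do not depend on $m$ unless this is indicated. All times $\tau\ge\tau_0$ will be multiples of $m$. Enlarge the windows so that their endpoints are such times. The total weight starting at any one time is then $O_m(\epsilon)$.

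Fix $E$ and $\pi$. For a large constant $C_0$, let $M_\tau f(k)$ be the Haar average of $f(gEk\Lambda_0)$ over $g$ in
$$
Y_\tau=B_\pi(1+C_02^{-\tau})\cdot EK(C_02^{-\tau})E^{-1}.
$$
We claim that for $f\ge0$,
\begin{equation}\label{step}
\avg_{k'\in K(2^{-\tau})}M_{\tau+m}f(k'k)\ll\min\{M_\tau f(k),\,M_\tau\mathsf U_\tau f(k)\}.
\end{equation}
In the Iwasawa decomposition $G=B_\pi\cdot EKE^{-1}$, Haar measure is a product. So if $2^m\ge C_0$, the left side is at most a constant times the average over
$$
Y'=B_\pi(1+C_02^{-\tau-m})\cdot EK(2^{1-\tau})E^{-1}.
$$
The Iwasawa coordinates are Lipschitz on compact sets. Hence $U_\tau Y'\subset Y_\tau$ once $C_0$, and then $\tau_0$, are large. The sets $Y'$ and $Y_\tau$ have comparable measure, and \eqref{step} follows.

For each obstacle put $\varphi_{T'}=\one_{\cE^\sharp}$, and for $\tau<T'$ put
$$
\varphi_\tau=C\Big(\mathsf A_{\tau,\tau+m}\varphi_{\tau+m}-\int\varphi_{\tau+m}\,d\mu\Big)_+ .
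$$
Let $f_\tau=\mathsf V_\tau\varphi_\tau$ for $\tau\le T'$, and $f_\tau=f_{T'}$ for $T'\le\tau\le T$. For $\tau<T'$, Lemma~\ref{mix} gives
$$
\mathsf U_\tau f_{\tau+m}\le f_\tau+C\|\varphi_{\tau+m}\|_2,\qquad
\|\varphi_\tau\|_2\le\theta^{(T'-\tau)/m}\mu(\cE^\sharp)^{1/2},
$$
where $\theta\ll2^{-m/3}$. Now define
$$
\Phi_\tau(k)=\sum\lambda^{(T-\tau)/m}M_\tau f_\tau(k),
$$
summing over $E\in\mathcal F$ and the obstacles with $T\ge\tau$. Take $\lambda$ to be a large constant, and then $m$ so large that $\lambda\theta\le\frac12$ and $\lambda\le2^m$. By \eqref{step},
$$
\avg_{k'\in K(2^{-\tau})}\Phi_{\tau+m}(k'k)\le\tfrac14\Phi_\tau(k)+O_m(\epsilon).
$$
Fix $k_0\in\mathcal O$, and take $\tau_0$ so large that $K(2^{1-\tau_0})k_0\subset\mathcal O$. The functional $f\mapsto M_{\tau_0}f(k_0)$ has bounded density with respect to $\mu$, so $\Phi_{\tau_0}(k_0)=O_{m,\tau_0}(\epsilon)$.

Let $c>0$ be a small constant, and take $\epsilon$ small. Then $\Phi_{\tau_0}(k_0)<c$. Whenever $\Phi_\tau(k)<c$, at least half of the $k'\in K(2^{-\tau})$ have $\Phi_{\tau+m}(k'k)<c$. Among them choose $\gg2^{m\dim K}$ points which are $10\cdot2^{-\tau-m}$ apart. Iterating gives a Cantor set in $\mathcal O$ of dimension $\dim K-O(1/m)$.

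Suppose a point $k$ of this set has $Ek\Lambda_0\in\cE$. Its ancestor $k_T$ at time $T$ lies within $2^{1-T}$ of $k$. Since $f_T=1$ on $B_\pi(1)G(2^{-T})\cE$, we get $M_Tf_T(k_T)\gg1$. For small $c$ this contradicts $\Phi_T(k_T)<c$.
\end{proof}

\section{Construction of the Trees}\label{trees}

In this section and the next, constants depend only on $d$. We let $j_0$ be a sufficiently large constant, and $L$ a sufficiently large power of $2$.

The \emph{shell} is the set of sites with $L\le\spr(u)<2L$. It is covered by the \emph{slabs}
$$
\cT=\{u:u_{\pi(1)}\ge\dots\ge u_{\pi(d)},\ u_{\pi(1)}-u_{\pi(d)}=T\},\qquad L\le T<2L .
$$
Put $y_*=(d-2)\log L$. A level $y$ is a \emph{middle level} if $0<y\le y_*-2dj_0$. To it we attach
$$
j=\Big\lfloor\frac{y_*-y}{2d}\Big\rfloor,\qquad n=2^{-j}L,\qquad \nu=2^{-y}n^{d-2}.
$$
These satisfy
\begin{equation}\label{sizes}
j\ge j_0,\qquad 2^j\le\sqrt L\le n,\qquad \nu\ge2^j .
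\end{equation}

A \emph{node} is a pair $v=(y,w)$, where $y$ is a middle level and $w\in\Z^d$ has $w_1+\dots+w_d=n$. With $\gamma=2^{-4d}$, let
$$
Q_v=\{u\text{ in the shell}:y(u)=y,\ 0\le w_a-u_a<\gamma n\text{ for }a<d\}.
$$
If $y>2d$, the \emph{children} of $v$ are
$$
v'=(y-2d,\,w-\tfrac n2e_1),\qquad v''=(y-2d,\,w-\tfrac n2e_2).
$$
The \emph{tree} of $v$ consists of $v$ and its descendants. It has at most $2\sqrt L$ nodes. Every site $u$ of one of these nodes satisfies
\begin{equation}\label{inside}
u\le w,\qquad \textstyle\sum_a(w_a-u_a)\le2n .
\end{equation}

A \emph{configuration} is a pair $(\ell,\zeta)$ with $1\le\ell\le3L$ and $\zeta^4=1$. Larger $\ell$ are not needed, since $\Omega_{3L}$ already contains every $Q_v$. Given a configuration and a lattice, put
$$
F_v(\chi)=\frac{c_0}{\nu}\operatorname{Re}\Big(\zeta\sum_{u\in Q_v\cap\Omega_\ell}S_u(\chi)\Big),
$$
where the constant $0<c_0<1$ is chosen in Lemma~\ref{increment}. Let $A_v$ be the sum of these functions over the tree of $v$, and let $A_v^-=A_v-F_v$. The \emph{increment} at $v$ is
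$$
I_v(\Lambda)=\ln\int e^{A_v}\,d\chi-\ln\int e^{A_v^-}\,d\chi ,
$$
with $d\chi$ the Haar probability measure on the characters of $\Lambda$.

We say that $\Lambda$ is \emph{$R$-tame} at $v$ if the sum of $N_R(Q_{\bar v})$ over the nodes $\bar v$ in the tree of $v$ is at most $L^{2d}$. Suppose this holds with $R\ge100$, and that $g\in G$ satisfies
\begin{equation}\label{tiny}
|(g-1)_{ab}|\le L^{-3d}\,2^{u_a-u_b}\qquad\text{for all }a,b
\end{equation}
at every site $u$ occurring in $A_v$. Identify the characters of $\Lambda$ and $g\Lambda$. On passing to $g\Lambda$ each term changes by $O(L^{-3d})$, so $A_v$ changes by at most $\frac12$. The same remark applies to $A_v^-$.

\begin{lemma}\label{split}
Suppose $\Lambda$ is $200$-tame at $v$, and that $N(u)\le L^d$ whenever $y(u)=0$ and $\spr(u)\le4L$. Then
$$
\sup_\chi A_v(\chi)\le\sum_{\bar v\text{ in the tree of }v}I_{\bar v}+O(L).
$$
\end{lemma}

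\begin{proof}
We may assume some $Q_{\bar v}$ is nonempty. By \eqref{inside}, all sites used below then have spread at most $4L$. Write $\chi(h)=e(h\cdot x)$ with $x\in\R^d/\Lambda^*$. The frequencies of $A_v$ satisfy $|h_a|\le2^{w_a+1}$. So $A_v$ changes by at most $1$ under a translation $z$ with $|z_a|\le L^{-3d}2^{-w_a}$, and likewise at every other node.

The site $\bar w=w-\frac n2(e_1+e_2)$ has level $0$. Let $z$ be uniform in the box $|z_a|\le L^{-3d}2^{-\bar w_a}$. By Lemma~\ref{counts}(1), its image in $\R^d/\Lambda^*$ has density at most $L^{O(1)}$. Write $z=z'+z''$ with $z'=z_1e_1$. Then $z'$ is a harmless translation for $A_{v'}$, and $z''$ is one for $A_{v''}$. Therefore
$$
\int e^{A_{v'}(x)+A_{v''}(x)}dx\le e^2\int e^{A_{v'}(x+z)}e^{A_{v''}(x)}dx .
$$
Averaging over $z$ gives
$$
\ln\int e^{A_v}\le I_v+\ln\int e^{A_{v'}}+\ln\int e^{A_{v''}}+O(\log L).
$$
Apply this at every node. At a node without children, $\ln\int e^{A_{\bar v}}=I_{\bar v}$.

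Finally, Lemma~\ref{counts}(1) at $\bar w$ shows that the box $|z_a|\le L^{-3d}2^{-w_a}$ has image of measure at least $2^{-n}L^{-O(1)}$ in the torus. Hence $\sup A_v\le\ln\int e^{A_v}+O(L)$.
\end{proof}

\section{Large Deviations at a Node}\label{node}

\subsection{A Martingale Inequality}\

We need a version of the Hanson--Wright inequality \cite{HW} with predictable coefficients. The proof uses the method of mixtures; see \cite{PKL}.

\begin{lemma}\label{HW}
Let $\xi_k,\eta_l$ be independent uniform signs. Let $F=\sum a_{kl}\xi_k\eta_l$ be a finite sum in which the real number $a_{kl}$ depends only on the $\xi_{k'}$, $k'<k$, and the $\eta_{l'}$, $l'<l$. Suppose that always
$$
\sum_l|a_{kl}|\le1,\qquad\sum_k|a_{kl}|\le1,\qquad\sum_{k,l}a_{kl}^2\le\sigma .
$$
Then $\EE\,e^{F/3}\le e^{\sigma/4}$.
\end{lemma}

\begin{proof}
For predictable $b_k$ we have $\EE\exp(\sum b_k\xi_k-\frac12\sum b_k^2)\le1$, because $\cosh b\le e^{b^2/2}$. Let $a=(a_{kl})$ and $M=a\eta$. Conditioning on $\eta$ and using Cauchy--Schwarz,
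$$
(\EE\,e^{F/3})^2\le\EE\,e^{2F/3-2|M|^2/9}\;\EE\,e^{2|M|^2/9}\le\EE\,e^{|M|^2/4}.
$$
Conditioning on $\xi$ instead, $\EE\exp(\langle g,M\rangle-\frac12|a^Tg|^2)\le1$ for every fixed vector $g$. Integrate against the standard Gaussian measure in $g$ to get
$$
\EE\Big[\det(1+aa^T)^{-1/2}\exp\big(\tfrac12\langle M,(1+aa^T)^{-1}M\rangle\big)\Big]\le1 .
$$
Schur's test gives $\|a\|\le1$, and the determinant is at most $e^\sigma$. So $\EE\,e^{|M|^2/4}\le e^{\sigma/2}$.
\end{proof}

\subsection{Heavy Lines}\

Fix a node $v$. For $u\in Q_v$ put $T_1=u_1-u_d$ and $T_2=u_2-u_d$. A \emph{row}, a \emph{column} and a \emph{cell} of $Q_v$ are level sets of $T_1$, of $T_2$ and of $(T_1,T_2)$. Rows and columns are called \emph{lines}. There are $O(n)$ lines, and $Q_v$ meets $O(n)$ slabs. Each line and each set $Q_v\cap\cT$ has $O(n^{d-2})$ sites, and each cell has $O(n^{d-3})$. By Lemma~\ref{counts}(3) we can fix $C_1$ so that, for all the values of $R$ that we use, $N_R$ has mean at most $C_1\nu/2$ on every line and on every $Q_v\cap\cT$.

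A line is \emph{heavy} if $N_R>C_1\nu$ on it, or if $N_R>2^{-j/4}\nu$ on one of its cells. Let $\mathcal H$ be the union of the heavy lines, and set
$$
H_v=\frac{N_R(\mathcal H)}\nu,\qquad
H_v^\flat=\sum_\cT\min\Big\{C_1,\frac{N_R(\mathcal H\cap\cT)}\nu\Big\},\qquad
X_v=\sum_\cT\Big(\frac{N_R(Q_v\cap\cT)}\nu-C_1\Big)_+ .
$$
All three are nondecreasing functions of the counts $N_R(u)$, and
\begin{equation}\label{HX}
H_v\le H_v^\flat+X_v,\qquad N_R(Q_v)/\nu\ll n+X_v .
\end{equation}
Put $\kappa=2^{-j/200}$.

\begin{lemma}\label{heavy}
We have $\mu(H_v^\flat>\kappa n)\le3\exp(-2^{-j/6}n)$.
\end{lemma}

\begin{proof}
A line has $O(n)$ cells, and on each the second moment of $N_R$ is $O(\nu^2/n^2+\nu/n)$. By Chebyshev's inequality and \eqref{sizes}, a given line is heavy with probability
$$
\ll\nu^{-1}+2^{j/2}(n^{-1}+\nu^{-1})\ll2^{-j/2}.
$$
This remains true with a larger $R$. So the event that the row $T_1=T$ is heavy has size at most $2^{-j/3}$, for the root $(1,d)$ and the window $[T,T]$. Columns are similar. Put $\theta=2^{-j/9}$. By Corollary~\ref{chernoff}, outside a set of measure $2\exp(-2^{-j/6}n)$ there are $O(\theta n)$ heavy lines.

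Now fix a union $Z$ of $O(\theta n)$ lines. There are $\exp(O(j\theta n))$ choices. All but $O(\theta^{1/2}n)$ slabs have $|Z\cap\cT|\le\theta^{1/2}n^{d-2}$. For such a slab, Markov's inequality shows that the event $N_R(Z\cap\cT)>\theta^{1/4}\nu$ has size $O(\theta^{1/4})\le\theta^{1/5}$, for the top root and the window $[T,T]$. Apply Corollary~\ref{chernoff} to each order. Outside a set of measure $d!\exp(-\theta^{1/10}n)$, only $O(\theta^{1/15}n)$ of these events occur. Summed over $Z$, the exceptional measure is at most $\exp(-2^{-j/6}n)$.

Outside all these sets we may take $Z=\mathcal H$, and we find $H_v^\flat\ll\theta^{1/15}n=2^{-j/135}n$. For $j\ge j_0$ this gives $H_v^\flat\le\kappa n$.
\end{proof}

\subsection{Bounding the Increment}\

\begin{lemma}\label{increment}
Let $R=100$. If $c_0$ is small enough, there is a constant $C_2$ such that, for every configuration,
$$
\int_{\{100\text{-tame at }v\}}\exp(I_v-C_2H_v)\,d\mu\ll\exp(C_22^{-j/4}n).
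$$
\end{lemma}

\begin{proof}
For $\alpha\in\R^2$, let $g_\alpha\in G$ replace $h_d$ by $h_d+\alpha_1h_1+\alpha_2h_2$. Let
$$
J=\{\alpha:0\le\alpha_a\le2^{w_d-w_a-3n/4},\ a=1,2\}.
$$
Since $\mu$ is invariant, it suffices to fix $\Lambda$ and bound the average of the integrand over the lattices $g_\alpha\Lambda$, $\alpha\in J$. We may assume one of them is tame.

A site $u$ occurring in $A_v^-$ has $u_a\le w_a$ and $u_d\ge w_d-n/2-y_*$. So $g_{\alpha-\alpha'}$ satisfies \eqref{tiny} at $u$ for all $\alpha,\alpha'\in J$, and $A_v^-$ varies by at most $1$ on $J$. Thus
$$
e^{I_v(g_\alpha\Lambda)}\ll\int e^{F_v(g_\alpha\Lambda,\chi)}\,dp(\chi)
$$
for a probability measure $p$ which does not depend on $\alpha$. It is therefore enough to prove, for each fixed $\chi$, that
\begin{equation}\label{fixed}
\avg_{\alpha\in J}\exp(F_v-C_2H_v)\ll\exp(C_22^{-j/4}n).
\end{equation}

\emph{Atoms.} Fix $u\in Q_v$ and $h\in\Lambda$ with $\frac12\le2^{-u_a}|h_a|\le2$ for all $a<d$. In the variables $\beta_a=2^{T_a}\alpha_a$, the only factor of the corresponding term that depends on $\alpha$ is, by \eqref{Psi},
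$$
\psi(b_0+b_1\beta_1+b_2\beta_2)=\frac{\partial^2}{\partial\beta_1\partial\beta_2}\left[\frac{\Psi(b_0+b_1\beta_1+b_2\beta_2)}{b_1b_2}\right],\qquad \tfrac12\le|b_1|,|b_2|\le2 .
$$
Call $\{|b_0+b_1\beta_1+b_2\beta_2|\le2\}$ the \emph{band} of $h$. Insert into the bracket a smooth partition of unity subordinate to the open squares of side $2$ centered at $\Z^2$. This writes the term as a sum of \emph{atoms}. Each has bounded $C^2$ norm, is supported in one square and in the band, and has integral zero in each variable separately.

We now use the well-known one-third trick. For $\omega\in\{0,1\}$, the intervals $2^{-k}([0,1)+i+(-1)^k\omega/3)$, $i\in\Z$, form the $k$-th generation of a dyadic system. An interval of length $2^{-k}/4$ lies in an interval of generation $k$ of one of the two systems. So each atom can be assigned to one of the four product systems, in such a way that it is supported in a rectangle of generation $(T_1-3,T_2-3)$. Since $T_a\ge w_a-w_d+0.9n$, the sides of these rectangles are shorter than those of $J$.

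\emph{Stopping.} Fix a product system. Let $N'(u,\alpha)$ be the number of $h$ whose band meets the rectangle of generation $(T_1-3,T_2-3)$ containing $\alpha$. It is at most $N_{100}(u)$, evaluated at $g_\alpha\Lambda$. We \emph{keep} $u$ at $\alpha$ if
\begin{enumerate}
\item the sum of $N'$ over the sites in its row with no larger $T_2$ is at most $C_1\nu$;
\item the sum of $N'$ over the sites in its column with no larger $T_1$ is at most $C_1\nu$;
\item the sum of $N'$ over its cell is at most $2^{-j/4}\nu$.
\end{enumerate}
This decision depends only on that same rectangle. A site which is not kept lies in a heavy line for $g_\alpha\Lambda$, so the atoms of such sites contribute $O(H_v)$ to $F_v$. Over the kept sites, $N'$ sums to at most $C_1\nu$ on each line, and to at most $2^{-j/4}\nu$ on each cell.

\emph{Haar expansion.} Expand the kept atoms in the tensor Haar basis, normalized to take the values $\pm1$. As the atoms have integral zero in each variable, only the generations $(T_1-3+q_1,\,T_2-3+q_2)$ with $q_1,q_2\ge0$ occur. By smoothness, the coefficients are $O(2^{-q_1-q_2})$. So the kept part of $F_v$ is
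$$
\sum_{\text{systems}}\ \sum_{q_1,q_2\ge0}2^{-q_1-q_2-4}\cdot\tfrac13F^{(q_1,q_2)}.
$$
On a rectangle of the system with the dimensions of $J$, each $F^{(q_1,q_2)}$ has the form in Lemma~\ref{HW}, the signs being the binary digits of $\alpha_1$ and $\alpha_2$ in that system. Its coefficients correspond to cells. Each is $O(c_0/\nu)$ times the sum of $N'$ over the kept sites of the cell. For small $c_0$, the hypotheses of Lemma~\ref{HW} therefore hold with $\sigma\ll2^{-j/4}n$. The weights $2^{-q_1-q_2-4}$ add up to $1$, and $J$ is covered by four such rectangles. Convexity of the exponential now gives \eqref{fixed}.
\end{proof}

\subsection{Bad Nodes}\

From now on $R=200$, unless stated otherwise. We call $v$ \emph{bad} for $\Lambda$ if $H_v^\flat>\kappa n$, or if $\Lambda$ is tame at $v$ and $I_v>\kappa n+C_2H_v$ for some configuration. Let $\cB_v\subset\X$ be the set where $v$ is bad. Let $\cK_v$ be the set of products of at most five matrices $g\in G$ with
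$$
C^{-1}\le g_{aa}\le C,\qquad|g_{ab}|\le2^{w_a-w_b-4n}\quad(a\ne b).
$$
Here $C$ is large enough to accommodate the diagonal entries of $V_T$ and $B_\pi(1)$.

\begin{proposition}\label{bad}
We have $\mu(\cK_v\cB_v)\le\exp(-2^{-j/5}n)$.
\end{proposition}

\begin{proof}
By \eqref{inside}, each $g\in\cK_v$ equals $Dg'$, where $D$ belongs to a fixed set of $L^{O(1)}$ bounded diagonal matrices in $G$, and $g'$ satisfies \eqref{tiny} at all sites of the tree of $v$.

If $H_v^\flat(\Lambda)>\kappa n$, then the same inequality holds for $g\Lambda$ with a larger $R$, and Lemma~\ref{heavy} applies. In the other case, the counts $N_{100}$ for $g'\Lambda$ are at most the counts $N_{200}$ for $\Lambda$, and $I_v(g'\Lambda)\ge I_v(\Lambda)-1$. So $g'\Lambda$ is $100$-tame and has $I_v-C_2H_v>\kappa n-1$ with $R=100$. There are $12L$ configurations. By Lemma~\ref{increment} and Markov's inequality,
$$
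\mu(\cK_v\cB_v)\le3\exp(-2^{-j/6}n)+L^{O(1)}\exp(C_22^{-j/4}n-\kappa n).
$$
The claim follows from \eqref{sizes}.
\end{proof}

\section{Choosing the Rotation}\label{choose}

We now define two families of obstacles for each power of two $L\ge L_0$.

\subsection{Slab Obstacles}\

Write $\cT_y$ for the set of sites of level $y$ in a slab $\cT$, so that $|\cT_y|\ll L^{d-2}$. Let $W_\cT=W_0+W_1+W_2+W_3$, where
\begin{align*}
W_0&=N(\cT_0), & W_1&=\sum_{y>y_*-2dj_0}2^yN(\cT_y),\\
W_2&=\sum_{0<y\le y_*}2^y\max_{a,z}N(\cT_y\cap\{u_a=z\}), &
W_3&=\frac1L\sum_v2^j\Big(\frac{N(Q_v\cap\cT)}\nu-C_1\Big)_+ .
\end{align*}
The \emph{slab obstacle} is the set $\{W_\cT>C_3L^{d-2}\}$, with the order of $\cT$ and the window $[T,T]$.

\begin{lemma}\label{slab}
The weight of a slab obstacle tends to $0$ as $C_3\to\infty$, uniformly in $L$ and $\cT$.
\end{lemma}

\begin{proof}
The set $V_TB_\pi(1)G(2^{-T})$ distorts the boxes of $\cT$ by a bounded factor. So the hull lies in the same event with a larger $R$. We estimate the four terms by Lemma~\ref{counts}(3).

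The mean of $W_0$ is $O(L^{d-2})$. In $W_1$, the levels $y>y_*+s$ contribute nothing outside a set of measure $O(2^{-s})$, and the others have total mean $O((s+j_0)L^{d-2})$.

For $W_2$ there are $O(L)$ nonempty sets $\cT_y\cap\{u_a=z\}$, each with $O(L^{d-3})$ sites. Bound the maximum by the square root of the sum of squares. The term of level $y$ then has mean
$$
\ll L^{d-2}\big(L^{-1/2}+2^{(y-y_*)/2}\big),
$$
and the sum over $y$ is $O(L^{d-2})$.

In $W_3$, each level has $O(nL^{d-2})$ nodes with $Q_v\cap\cT\ne\emptyset$. By the variance bound and the choice of $C_1$, each positive part has mean $O(1/\nu)$. As $2^jn=L$ and $\nu\ge2^j$, the mean of $W_3$ is $\ll L^{d-2}\sum_j2^{-j}$. Markov's inequality completes the proof.
\end{proof}

\subsection{Block Obstacles}\

A single bad node is not rare enough to be an obstacle. We forbid instead many bad nodes at the same spread, and use a second root to see that this is very rare.

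Fix a middle level and an order $\pi$. Call a node \emph{interior} if $Q_v\ne\emptyset$ and $w_{\pi(a)}-w_{\pi(a+1)}\ge5n$ for all $a<d$. Divide the interior nodes into \emph{blocks}, and each block into \emph{strips}, according to the values of
$$
i=\Big\lfloor\frac{w_{\pi(1)}-w_{\pi(d)}}n\Big\rfloor\qquad\text{and}\qquad
i'=\Big\lfloor\frac{w_{\pi(1)}-w_{\pi(2)}}n\Big\rfloor .
$$
There are $O(2^j)$ blocks, $O(2^j)$ strips in each block, and $O(n^2L^{d-3})$ nodes in each strip. The \emph{block obstacle} is the set of lattices for which at least $2^{j/2}$ strips of the block contain a bad node. Its order is $\pi$ and its window is $[(i-5)n,(i+6)n]$. It starts between $L/2$ and $2L$.

\begin{lemma}\label{block}
The weight of a block obstacle is at most $2^{-n}$.
\end{lemma}

\begin{proof}
Let $[T',T]$ be the window. For a strip $i'$, let $\cE_{i'}$ be the union of $V_{T'}B_\pi(1)G(2^{-T})\cB_v$ over its nodes. On the hull, at least $2^{j/2}$ of these events occur.

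Give $\cE_{i'}$ the root $(\pi(1),\pi(2))$ and the window $[(i'-5)n,(i'+6)n]$. Its size involves five factors in front of $\cB_v$. Each satisfies the conditions defining $\cK_v$; for $B_\pi(1)$ this is because $v$ is interior. By Proposition~\ref{bad}, the size is at most $p$, where $\log(1/p)=2^{-j/4}n$.

Strips whose indices differ by at least $14$ are separated as Lemma~\ref{product} requires. With $r=\lceil2^{j/2}/14\rceil$, the hull therefore has measure at most
$$
(C2^jp)^r\le p^{r/2}\le2^{-2^{j/4}n/28}.
$$
The window has length $11n$, so the claim holds once $j_0$ is large.
\end{proof}

\begin{proposition}\label{good}
Let $\mathcal F$, $\Lambda_0$, $\mathcal O$ and $\delta$ be as in Proposition~\ref{avoid}. There is a set of $k\in\mathcal O$ of dimension at least $\dim K-\delta$ such that each $\Lambda=Ek\Lambda_0$, $E\in\mathcal F$, satisfies the following for all large powers of two $L$.
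\begin{enumerate}
\item $W_\cT\ll L^{d-2}$ for every slab $\cT$.
\item At each middle level there are $O(2^{-j/2}L^{d-1})$ bad nodes.
\end{enumerate}
\end{proposition}

\begin{proof}
At a given time $T'$ there start at most $d!$ slab obstacles, and $O(\log T')$ block obstacles, each with $n\gg\sqrt{T'}$. By Lemmas~\ref{slab} and~\ref{block}, Proposition~\ref{avoid} applies when $C_3$ and $L_0$ are large. This gives (1).

A node with $Q_v=\emptyset$ is not bad. Of the others, $O(nL^{d-2})=O(2^{-j}L^{d-1})$ are interior for no order. The number of bad interior nodes is $\ll2^j\cdot2^{j/2}\cdot n^2L^{d-3}=2^{-j/2}L^{d-1}$. This gives (2).
\end{proof}

\section{Final Estimates}

Let $\Lambda$ satisfy the two conclusions of Proposition~\ref{good}. We show that it is regular. Constants may now depend on $\Lambda$.

The sites in \eqref{regular} have spread at most $(d+2)\ell$. Those of bounded spread contribute $O(1)$, since $N(u)=0$ for them once $y(u)$ is large. So it suffices to show that each shell contributes $O(L^{d-1})$. A shell has $O(L)$ slabs. Hence $W_0$ bounds the first sum in \eqref{regular}, and $W_1+W_2$ bounds the second. Since $S_u\ll N(u)$, the term $W_1$ also takes care of the levels $y>y_*-2dj_0$ in the third sum. Only the middle levels remain.

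The bounds on $W_0$ give $N(u)\ll L^{d-2}$ for every site of level $0$ and spread at most $4L$. The box of any site of $Q_v$ lies in the box of such a site. So for large $L$, the lattice is tame at every node and Lemma~\ref{split} applies.

Fix a configuration and a character $\chi$. Consider the nodes with $j=j_0$ whose tree contains a nonempty $Q_v$. There are $O(L^{d-1})$ of them, and we add up the inequalities of Lemma~\ref{split} over all of these. A node with $Q_v\ne\emptyset$ lies in exactly $2^{j-j_0}$ of the trees. A site of the shell of middle level $y$ lies in exactly $(\gamma n)^{d-1}$ of the sets $Q_v$. So such a site, if it belongs to $\Omega_\ell$, receives the total weight
$$
2^{j-j_0}(\gamma n)^{d-1}\frac{c_0}\nu=c_0\gamma^{d-1}2^{-j_0}\cdot L\,2^y .
$$
Writing $\sum'$ for the sum over the sites of $\Omega_\ell$ of middle level in the shell, we obtain
\begin{equation}\label{summed}
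L\operatorname{Re}\Big(\zeta\sideset{}{'}\sum_u2^{y(u)}S_u(\chi)\Big)\le C\Big(L^d+\sum_v2^j(I_v)_+\Big).
\end{equation}

If $Q_v=\emptyset$ then $I_v=0$, and each level has $O(L^{d-1})$ other nodes. If $v$ is not bad, then $(I_v)_+\ll\kappa n+X_v$ by \eqref{HX}. In any case $I_v\le\sup|F_v|\ll n+X_v$. Since $2^jn=L$, Proposition~\ref{good} gives
$$
\sum_v2^j(I_v)_+\ll L^d\sum_{j\ge j_0}\big(2^{-j/200}+2^{-j/2}\big)+L\sum_\cT W_\cT\ll L^d .
$$
Insert this in \eqref{summed} and let $\zeta$ run over $\pm1,\pm i$. The middle levels contribute $O(L^{d-1})$, uniformly in $\ell$ and $\chi$, and so $\Lambda$ is regular.

Now take $\mathcal F$ and $\Lambda_0$ from Proposition~\ref{reduce}. The open set $\mathcal O$ and the number $\delta>0$ were arbitrary, and $k\mapsto k^{-1}$ is an isometry of $K$. We arrive at Theorem~\ref{main}:

\begin{theorem}
For every polyhedron $P$ and lattice $\Gamma$ in $\R^d$, $d\ge3$, the rotations $k$ with
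$$
\mathcal R(t\,kP,\Gamma)\ll_{k,P,\Gamma}(\log t)^{d-1},\qquad t\ge2,
$$
have full Hausdorff dimension in every nonempty open subset of $SO(d)$.
\end{theorem}

\end{document}
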